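\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\mG}{m_{\widetilde G}}
\newcommand{\mh}{m_{1/2}}
\newcommand{\TR}{T_{\rm R}}
\newcommand{\Mpl}{M_{\rm Pl}}
\newcommand{\MG}{M_{\rm GUT}}
\newcommand{\gev}{\,\mathrm{GeV}}
\newcommand{\tev}{\,\mathrm{TeV}}
\newcommand{\ev}{\,\mathrm{eV}}
\newcommand{\secs}{\,\mathrm{s}}
\newcommand{\M}{\mathcal M}

\title{Gravitino Dark Matter in the CMSSM\\
With Constraints from Thermal Sgoldstinos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We tighten the upper bound on the reheating temperature $\TR$ in the
Constrained MSSM with a gravitino as the lightest superpartner. We do
so by counting the sgoldstinos, whose couplings to the plasma are fixed
by the gaugino masses. At leading order, and with full quantum
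statistics, we show that they are produced at least $5/8$ as fast as
longitudinal gravitinos. Suppose that the pseudoscalar sgoldstino has a
mass close to the gravitino mass, is heavier than $30\gev$ and lives
longer than $10^3\secs$, as is typical of CP--conserving minimal
supergravity. Then BBN requires $\TR\lesssim10^5\gev$ in the stau
region, in place of the present $(0.5-1)\times10^8\gev$. Gravitinos from
thermal scattering make up less than one per cent of the dark matter,
for every expansion history. Late entropy production and $R$--parity
violation no longer rescue thermal leptogenesis, and faster expansion
can do so only with cancellations in the neutrino mass matrix. If the
sgoldstinos are instead much heavier than the other superpartners but
lighter than $\TR$, the present bound tightens by a factor of at least
$9/4$.
\end{abstract}

\section{Introduction}

The gravitino is a natural candidate for cold dark matter when it is the
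lightest superpartner (LSP). It never reaches equilibrium, so its
abundance records the reheating temperature $\TR$. Two sources are
usually counted: thermal production (TP) by scattering in the plasma,
and non--thermal production (NTP) in late decays of the
next--to--lightest superpartner (NLSP). The first grows with $\TR$ and
falls with the gravitino mass $\mG$. Big Bang nucleosynthesis (BBN)
limits the NLSP lifetime, hence $\mG$, and hence $\TR$.

Cerde\~no, Choi, Jedamzik, Roszkowski and Ruiz de Austri~\cite{source}
carried out this analysis in the Constrained MSSM (CMSSM), for unified
gaugino masses $\mh\le6\tev$. For $\mG$ between a GeV and a TeV they
found that essentially only a stau NLSP survives, that TP must usually
supply most of the dark matter, and that $\TR$ is at most a few times
$10^8\gev$. Thermal leptogenesis needs
$\TR\gtrsim10^9\gev$~\cite{di,gnrrs}.

The bound has since been strengthened by the catalysis of $^6$Li
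production by bound staus~\cite{pospelov}. For a typical stau abundance,
Pradler and Steffen~\cite{ps07} obtained
\begin{align}
\mh&\ge0.9\tev\left(\frac{\mG}{10\gev}\right)^{2/5},\label{cbbn}\\
\TR&\lesssim4.9\times10^7\gev\left(\frac{\mG}{10\gev}\right)^{1/5}.
\label{old}
\end{align}
A full BBN calculation gives a few times $10^7\gev$ in most
cases~\cite{bailly}. The TP rate~\cite{bbb,ps06} has also been
re--examined~\cite{rs,egs,bgj}. The latest study assigns it an
uncertainty of a factor $1.5$ to $3$~\cite{bgj}. On the other hand,
(\ref{old}) can be evaded. Late entropy production dilutes the
NLSP~\cite{ps06b,hk}, weak $R$--parity violation removes it before
BBN~\cite{rpv}, and a period of fast expansion suppresses
TP~\cite{gs26}.

All these analyses follow only the fermion in the multiplet that breaks
supersymmetry (SUSY). That fermion, the goldstino, provides the
longitudinal states of the gravitino. Its partners are the sgoldstinos,
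a scalar $S$ and a pseudoscalar $P$. Their coherent oscillations cause
the Polonyi problem~\cite{polonyi}, which depends on initial conditions
and is normally assumed to be solved. Their thermal population cannot be
removed by a choice of initial conditions.

The idea of bounding $\TR$ with this population is not ours. The closest
earlier work is that of Nakayama, Takahashi and Yanagida~\cite{nty}.
They estimated the thermal Polonyi abundance and derived BBN limits from
it, and they also considered enhanced couplings and a gravitino LSP. For
the similar axion multiplet, Graf and Steffen~\cite{graf} computed the
scalar rates in SUSY QCD and found them comparable to the axino rate.
Their formula turns negative for $g_3>1.01$ and is unreliable at the
temperatures that matter here. It is also known that superpartners have
equal rates at momenta far above the temperature~\cite{sch,bgj}.

We add three things. First, we derive an inequality with an explicit
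constant between the sgoldstino and goldstino rates, together with a
positive lower bound on the sgoldstino rate that contains no screening
logarithm. Second, we turn these into limits on $\TR$ with no adjustable
coupling. For a light sgoldstino the limit is about three orders of
magnitude below~(\ref{old}). The yield behind it exceeds that of a scalar
with gravitational--strength couplings by a factor of order
$M_3^2/3\mG^2$, where $M_3$ is the gluino mass. This factor is typically
$10^2$ or more. Third, our inequalities hold at each temperature
separately, so they give limits on the dark matter fraction and on the
baryon asymmetry that do not depend on the expansion history.

The price is an assumption about the sgoldstino masses, which
(\ref{old}) does not need. We cover the two standard choices, minimal
supergravity and a strongly stabilized hidden sector.
Section~\ref{sec:frame} states the assumptions and
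section~\ref{sec:rate} derives the rate inequalities. We apply them to
BBN in section~\ref{sec:bbn}, to $\TR$ in section~\ref{sec:tr} and to
leptogenesis in section~\ref{sec:lep}.

\section{Framework and Procedure}\label{sec:frame}

We assume that SUSY is broken by one chiral multiplet $Z$, with scalar
component $z=(S+iP)/\sqrt2$, goldstino $\psi$ and auxiliary field
$F=\sqrt3\,\mG\Mpl$, where $\Mpl=2.435\times10^{18}\gev$. We assume that
the hidden sector and its couplings conserve CP, in line with the real
soft terms of the CMSSM. We place $z$ at its minimum and count only the
particles made by the plasma.

\paragraph{Masses.}
We recall a standard result (see, e.g.,~\cite{grs}). Set $\Mpl=1$. A
change of coordinate and a K\"ahler transformation give, near the
vacuum,
\begin{equation}
K=|z|^2-\tfrac{\kappa}{4}|z|^4+\dots,\qquad
W=\mG\,(1+\omega_1z+\omega_2z^2+\omega_3z^3+\dots).
\end{equation}
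The potential is $V=e^K(|W_z+K_zW|^2/K_{z\bar z}-3|W|^2)$. It vanishes
and is stationary at $z=0$ for $\omega_1=\sqrt3$ and $\omega_2=1$. Its
quadratic part then gives
\begin{equation}
m_{S,P}^2=\mG^2\left[2+3\kappa\pm2(3\sqrt3\,\omega_3-1)\right].
\end{equation}
In minimal supergravity $\kappa=0$, so that
\begin{equation}
r\equiv m_P/\mG\le2 .
\end{equation}
The Polonyi model has $\omega_3=1/3$ and $r=\sqrt3-1\simeq0.73$. Strongly
stabilized models~\cite{ego} have $\kappa\gg1$ and heavy sgoldstinos.

\paragraph{Couplings.}
The gaugino masses $M_i$ and the trilinear term $A_t$ arise from
\begin{equation}
\mathcal L=\int d^2\theta\left[\frac14\sum_{i=1}^3
\Big(1-\frac{2M_i}{F}Z\Big)W_iW_i
+h_t\Big(1-\frac{A_t}{F}Z\Big)QH_uU\right]+{\rm h.c.}
\label{lag}
\end{equation}
The same operators produce $\psi$, $S$ and $P$. At temperatures above
the superpartner masses, these masses may be dropped with $M_i/F$ and
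$A_t/F$ held fixed~\cite{rs}. To first order in $1/F$ the amplitudes are
then those of a massless theory with unbroken SUSY. We count production
only at $T>T_*$, and take $T_*$ to be twice the largest superpartner
mass. In the stau region $T_*\simeq5\mh$.

\paragraph{Decays.}
For $\phi=S,P$ the tree--level widths are~\cite{prz}
\begin{equation}
\Gamma(\phi\to gg)=\frac{M_3^2m_\phi^3}{4\pi F^2},\qquad
\Gamma(\phi\to\widetilde G\widetilde G)=\frac{m_\phi^5}{32\pi F^2},
\label{widths}
\end{equation}
the second for $m_\phi\gg\mG$. We consider two cases.
\begin{itemize}
\item[(L)] A light pseudoscalar: $r\le2$, $30\gev\le m_P\le1\tev$, and
lifetime $\tau_P\ge10^3\secs$.
\item[(H)] Heavy sgoldstinos: $m_{\rm soft}\ll m_{S,P}\ll\TR$, where
$m_{\rm soft}$ is the scale of the MSSM superpartner masses.
\end{itemize}

\section{A Lower Bound on Sgoldstino Production}\label{sec:rate}

Let $\gamma_S$, $\gamma_P$ and $\gamma_\psi$ be the numbers of particles
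produced per unit volume and time, with both helicities counted for
$\psi$. We will show that, at leading order in the gauge and Yukawa
couplings,
\begin{equation}
\gamma_S=\gamma_P\ \ge\ \tfrac{5}{16}\,\gamma_\psi .
\label{main}
\end{equation}
At this order the processes are $1+2\to3+4$, where $1,2,3$ belong to the
plasma and $4$ belongs to $Z$. We first compare the amplitudes, then the
statistical factors, and last the screened forward region.

\subsection{Amplitudes}

We use the SUSY Ward identities~\cite{gp} in the following form. A
massless multiplet has an upper state of some helicity and a lower state
of helicity smaller by $1/2$. On a particle of momentum
$p_{\alpha\dot\alpha}=\lambda_\alpha\bar\lambda_{\dot\alpha}$ the
supercharges act as $Q_\alpha=\sqrt2\lambda_\alpha q$, where $q$ takes
the lower state to the upper one. For two particles whose momenta are
not parallel, the two $Q_\alpha$ are independent combinations of the two
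$q$'s. The SUSY algebra is then that of two fermionic oscillators, and
it acts irreducibly on the four two--particle states.

Fix the four momenta and the four multiplets, including gauge and flavor
indices. The amplitude $\M$ is a $4\times4$ matrix that commutes with
$Q$ and $Q^\dagger$. By Schur's lemma $\M\M^\dagger$ is a multiple of
the identity. After summing over initial states, the four final states
are therefore equally likely. Two of them contain the boson of multiplet
$4$ and two contain the goldstino.

The field $Z$ contains two such multiplets, one for the quanta of $z$
and one for those of $\bar z$. The upper state is a boson in one and a
fermion in the other. A non--zero $\M$ is invertible and maps the unique
initial state annihilated by both $Q_\alpha$ to the corresponding final
state. In these two states all particles are upper states. Since $\M$
conserves fermion number modulo two, a given triple of multiplets
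$1,2,3$ couples to at most one of the multiplets in $Z$. Thus $z$ and
$\bar z$ amplitudes never interfere. It follows that
$|\M_S|^2=|\M_P|^2$ in each channel, and that
\begin{equation}
\sum|\M_S|^2+\sum|\M_P|^2=\sum|\M_\psi|^2\equiv s\,h(x),
\qquad x=-t/s .
\label{ward}
\end{equation}
The sums run over channels and include factors for identical particles.
By dimensional analysis each tree--level channel is itself $s$ times a
non--negative function of $x$.

The goldstino matrix elements are known~\cite{bbb,ps06,rs}. They are
collected in eqs.~(3.1)--(3.4) and (3.9) of~\cite{bgj}. Adding them, in
the form symmetric under $t\leftrightarrow u$, gives
\begin{equation}
h(x)=\frac4{F^2}\sum_ig_i^2M_i^2
\left[c_i\Big(\frac{2}{x(1-x)}-3\Big)+2c_i'\right]
+\frac{72h_t^2A_t^2}{F^2},
\label{hx}
\end{equation}
where $c_i=(11,27,72)$, $c_i'=(11,21,48)$ and $g_1$ is the hypercharge
coupling. As a check on~(\ref{ward}), the ten saxion channels in Table~I
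of~\cite{graf} add up to exactly half of the ten fermion channels
of~\cite{bbb}, in the units of the two tables and after this
symmetrization.

\subsection{Statistical factors}

Bosons and fermions are produced in different channels, so (\ref{ward})
does not make the rates equal. The rate in one channel is
\begin{equation}
\gamma=\int\prod_{j=1}^4\frac{d^3p_j}{(2\pi)^32E_j}\,
(2\pi)^4\delta^4(p_1+p_2-p_3-p_4)\,|\M|^2\,
e^{-(E_1+E_2)/T}\,w_1w_2w_3 .
\end{equation}
Here $w_j$ equals $w_{\rm b}=(1-e^{-E_j/T})^{-1}$ for a boson and
$w_{\rm f}=(1+e^{-E_j/T})^{-1}$ for a fermion.

Consider the measure obtained by replacing $|\M|^2w_1w_2w_3$ with $s$.
The two--body phase space is $dx/8\pi$, and $s$ averages to $2E_1E_2$
over the initial directions. The measure therefore gives weight
$T^6dx/16\pi^5$ to an interval $dx$. At fixed $x$, the variables $E_1/T$
and $E_2/T$ are independent, each with density
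$\frac12\varepsilon^2e^{-\varepsilon}$. Both the measure and $x$ are
invariant under $(p_1,p_2)\leftrightarrow(p_3,p_4)$, so $E_3/T$ has the
same density. Writing $\langle\cdot\rangle$ for the average at fixed
$x$, we have
\begin{equation}
\frac{d\gamma}{dx}=\frac{T^6}{16\pi^5}\,\frac{|\M|^2}{s}\,
\langle w_1w_2w_3\rangle,\qquad
\langle e^{-nE_j/T}\rangle=\frac1{(n+1)^3}.
\end{equation}
Expanding in powers of $e^{-E_j/T}$ gives
\begin{align}
\langle\ln w_{\rm b}\rangle&=\sum_{n\ge1}\frac1{n(n+1)^3}
=3-\zeta(2)-\zeta(3)=0.15301,\\
\langle\ln w_{\rm f}\rangle&=\sum_{n\ge1}\frac{(-1)^n}{n(n+1)^3}
=3-2\ln2-\tfrac12\zeta(2)-\tfrac34\zeta(3)=-0.11030,\\
\langle w_{\rm b}^2\rangle&=\zeta(2),\qquad
\langle w_{\rm f}^2\rangle=\tfrac12\zeta(2).
\end{align}

When a sgoldstino is produced, at most two of the particles $1,2,3$ are
fermions. Jensen's inequality then gives
\begin{equation}
\langle w_1w_2w_3\rangle\ge
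\exp\big(\langle\ln w_{\rm b}\rangle+2\langle\ln w_{\rm f}\rangle\big)
>0.9346 .
\label{low}
\end{equation}
When a goldstino is produced, at least one of them is a fermion. The
Cauchy--Schwarz inequality and the independence of $E_1$ and $E_2$ give
\begin{equation}
\langle w_1w_2w_3\rangle\le
\big(\langle w_1^2\rangle\langle w_2^2\rangle
\langle w_3^2\rangle\big)^{1/2}
\le\big(\tfrac12\zeta(2)^3\big)^{1/2}<1.492 .
\end{equation}
Since $0.9346/1.492>5/8$, eq.~(\ref{ward}) implies
\begin{equation}
\frac{d\gamma_S}{dx}=\frac{d\gamma_P}{dx}\ge
\frac5{16}\,\frac{d\gamma_\psi}{dx}\qquad(0<x<1).
\label{angle}
\end{equation}

\subsection{Forward scattering}

The poles of~(\ref{hx}) come from the exchange of a gauge boson with
momentum much smaller than $T$. They are screened at momenta of order
$gT$~\cite{by}. In this region the process is a conversion in the
fluctuating gauge field of the plasma: a gauge boson of energy $E$
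becomes a sgoldstino, or a gaugino becomes a goldstino, with the same
energy. The field correlator is the same in both cases, with or without
screening, and so is the conversion rate per state (compare the soft
terms in~\cite{bbb,graf}). The two spectra differ only through the
occupation number of the converting particle. Because
$(e^{E/T}-1)^{-1}>(e^{E/T}+1)^{-1}$, this region contributes more to
$\gamma_S+\gamma_P$ than to $\gamma_\psi$. Together with~(\ref{angle}),
this establishes~(\ref{main}).

For comparison, the truncated SUSY QCD formulas of~\cite{graf,ps06} give
$(\gamma_S+\gamma_P)/\gamma_\psi=\frac43\ln(1.01/g_3)/\ln(1.271/g_3)$.
This exceeds $5/8$ for $g_3\le0.82$. At larger coupling it drops and
then changes sign, because the truncation assigns negative rates to low
momenta~\cite{graf,bgj}.

\subsection{A bound without the screening logarithm}

Every angle contributes positively, so we may keep only
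$\frac13\le x\le\frac23$. There all exchanged particles have virtuality
at least $s/3$, and no resummation is needed at leading order. Over this
range the square bracket in~(\ref{hx}) integrates to
$c_i(4\ln2-1)+\frac23c_i'$. Using~(\ref{ward}) and~(\ref{low}), and
dropping the $A_t$ term, we find
\begin{equation}
\gamma_P\ge\frac{T^6}{F^2}
\left(0.0102\,g_1^2M_1^2+0.0236\,g_2^2M_2^2+0.0609\,g_3^2M_3^2\right)
\equiv C(T)\,\frac{\mh^2T^6}{F^2}.
\label{floor}
\end{equation}
We use one--loop running, with $M_i\propto g_i^2$, from
$g_{\rm GUT}^2=0.47$ at $\MG=2\times10^{16}\gev$. The gluino term
controls the running, so $C$ increases as $T$ falls. At $10^6\gev$ one
has $g_3^2=0.815$ and $M_3=1.73\,\mh$. Hence
\begin{equation}
C\ge0.042\quad(T\le\MG),\qquad C\ge0.15\quad(T\le10^6\gev).
\label{Cvals}
\end{equation}

\section{BBN Analysis}\label{sec:bbn}

We first check that case (L) describes the region of interest. The
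scalar $S$ can couple to the Higgs bilinear $|H|^2$ with a coefficient
of order $m_{\rm soft}^3/F$ and may decay early, so we make no use of
it. CP forbids this coupling for $P$. For $r\le2$ the decays of $P$ into
two superpartners, gravitinos included, are closed. It decays through
dimension--five operators, normally into gluons. We write its total
width as $k\,(3\mh)^2m_P^3/4\pi F^2$, so that
\begin{equation}
\tau_P=\frac{1.6\times10^5\secs}{k\,r^3}
\left(\frac{100\gev}{\mG}\right)\left(\frac{1\tev}{\mh}\right)^2 .
\label{tau}
\end{equation}
The running of the coupling down to $m_P$ and the QCD correction to the
gluonic width~\cite{sdgz} give $k\simeq1-3$. A fermion channel adds at
most $N_cm_f^2\hat A_f^2/(36\mh^2m_P^2)$ to $k$, where
$\hat A_fm_f/\sqrt2F$ is its coupling to $P$. The mass $\hat A_f$ is
model dependent. One expects it to be of order $\mh$ for the top quark
and up to $\mh\tan\beta$ for the bottom quark. It then matters only at
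large $\tan\beta$ and small $m_P$. These values of $k$ are estimates,
which is why we list the lifetime as a hypothesis in (L).

For a stau of mass $0.39\,\mh$ with the typical yield
$7\times10^{-14}(m_{\tilde\tau}/100\gev)$~\cite{ahs,ps07}, the NTP
abundance stays below that of the dark matter only if
$(\mG/100\gev)(\mh/1\tev)\lesssim16$. For $\mh\le6\tev$,
eq.~(\ref{tau}) then gives $\tau_P\gtrsim1.6\times10^3\secs/(kr^3)$.
With the Polonyi value of $r$ and $k\le4$, the lifetime condition holds
throughout this range. For larger $r$ it fails at the largest masses, as
(\ref{tau}) shows.

Let $Y$ denote the ratio of a number density to the entropy density. Our
BBN input is a rounded envelope of the published limits on hadronic
decays~\cite{kkmt} (see also~\cite{kkm,jedamzik}). For masses from
$30\gev$ to $1\tev$ and lifetimes from $10^3$ to $10^{12}\secs$ we take
\begin{equation}
m_PY_P\le\xi\times10^{-13}\gev,\qquad \xi\simeq1 .
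\label{bbn}
\end{equation}
The limit quoted in~\cite{nty} corresponds to $\xi=0.1$. We keep $\xi$
in the formulas and set it to one in numerical statements.

The comoving number of each species is $\int a^3\gamma\,dt$, where $a$
is the scale factor. Inverse reactions are negligible at these
abundances. Eq.~(\ref{main}) holds at every instant, so
$Y_P\ge\frac5{16}Y_\psi$ for arbitrary functions $a(t)$ and $T(t)$ and
any entropy production before BBN. The observed density
$\Omega_{\rm DM}h^2=0.12$~\cite{planck} corresponds to
$mY=4.4\times10^{-10}\gev$. Therefore
\begin{equation}
\frac{\Omega_\psi}{\Omega_{\rm DM}}\le
\frac{16}{5}\,\frac{\xi\times10^{-13}}{4.4\times10^{-10}\,r}
\simeq7.3\times10^{-4}\,\frac{\xi}{r}.
\end{equation}

It remains to add the transverse gravitinos. For each gauge group their
rate is $3\mG^2/M_i^2$ times the goldstino rate~\cite{ps06}. For a
gravitino LSP, $\mG$ is below the bino mass, about $0.45\,\mh$. The
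factor is thus at most $3$, and at most $0.61$ for $SU(3)$. For
$h_t\le g_3$ the top Yukawa coupling adds no more than $9/48$ of the
$SU(3)$ term, by eq.~(3.7) of~\cite{bgj}. The total is at most
$4Y_\psi$. In case (L), the gravitinos produced by scattering at $T>T_*$
therefore obey
\begin{equation}
\boxed{\ \frac{\Omega^{\rm TP}_{\widetilde G}}{\Omega_{\rm DM}}
\le3\times10^{-3}\,\frac{\xi}{r}\ }
\label{frac}
\end{equation}
for every expansion history. No property of the NLSP decay enters
(\ref{frac}). Wherever (L) holds, it excludes the TP--dominated regions
of~\cite{source,bailly}, as well as their extensions to non--standard
cosmologies~\cite{ps06b,hk,gs26}.

\section{{\boldmath Upper Bounds on $\TR$}}\label{sec:tr}

\paragraph{Light pseudoscalar.}
Let radiation domination begin at $\TR$, with $g_*=228.75$. The product
of the entropy density and the Hubble rate is $503\,T^5/\Mpl$. From
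(\ref{floor}),
\begin{equation}
Y_P\ge\frac{\mh^2}{3\mG^2}\int_{T_*}^{\TR}\frac{C(T)\,dT}{503\,\Mpl}
\ge4.0\times10^{-23}\,\frac{\mh^2}{\mG^2}\,\frac{\TR-T_*}{1\gev},
\label{yield}
\end{equation}
where the last step holds for $\TR\le10^6\gev$. Define
\begin{equation}
R=\frac{\xi}{r}\left(\frac{\mG}{100\gev}\right)
\left(\frac{1\tev}{\mh}\right)^2 .
\end{equation}
The yield increases with $\TR$, so (\ref{bbn}) gives
\begin{equation}
\TR\le T_*+2.5\times10^5\,R\gev
\label{new}
\end{equation}
whenever the right side is below $10^6\gev$. This holds for either NLSP.
In the stau region, (\ref{cbbn}) implies
$R\le0.124\,(\xi/r)(\mG/10\gev)^{1/5}$, and we obtain
\begin{equation}
\boxed{\ \TR\lesssim5\,\mh+3.1\times10^4\gev\;\frac{\xi}{r}
\left(\frac{\mG}{10\gev}\right)^{1/5}\ }
\label{newstau}
\end{equation}
The second term has the same form as~(\ref{old}), with a coefficient
smaller by a factor of about $1600\,r/\xi$. For $r\gtrsim0.7$,
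$\mG\le1\tev$ and $\mh\le6\tev$ the result is $\TR\lesssim10^5\gev$.

As an example, take $\mh=2.5\tev$ and $\mG=m_P=100\gev$. This point
satisfies~(\ref{cbbn}), and TP would supply the dark matter at
$\TR\simeq6\times10^7\gev$. Here $\tau_P\simeq10^4\secs$ and $R=0.16$,
so that $\TR\lesssim5\times10^4\gev$.

\paragraph{Heavy sgoldstinos.}
In case (H), decays into MSSM fields proceed through operators with
coefficients of order $m_{\rm soft}/F$, barring cancellations in the
soft terms. By~(\ref{widths}), the branching ratio into two gravitinos
is then $B_\phi=1-O(m_{\rm soft}^2/m_\phi^2)$. These decays raise the
yield $Y_\psi$ to
\begin{equation}
Y_\psi+2B_SY_S+2B_PY_P\ge\left[1+\tfrac58(B_S+B_P)\right]Y_\psi
\simeq\tfrac94\,Y_\psi .
\end{equation}
The factor would be $3$ with Maxwell--Boltzmann statistics, and it tends
to $11/3$ at leading logarithmic order. The limit~(\ref{old}) comes from
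the abundance of longitudinal gravitinos, which is proportional to
$\TR$. With the same inputs it becomes
\begin{equation}
\TR\lesssim2.2\times10^7\gev\left(\frac{\mG}{10\gev}\right)^{1/5}.
\label{heavy}
\end{equation}

\section{Thermal Leptogenesis}\label{sec:lep}

We now return, in case (L), to the three ways of evading~(\ref{old}). We
take the right--handed neutrinos to be hierarchical.

\paragraph{Entropy production and $R$--parity violation.}
Both remove the constraint~(\ref{cbbn}), but neither affects the decay
of $P$. If the comoving entropy grows by a factor $\Delta\ge1$ after the
production epoch, the first inequality in~(\ref{yield}), with
$C\ge0.042$, gives
\begin{equation}
(\TR-T_*)/\Delta\le9\times10^5\,R\gev .
\end{equation}
For $\mG\le0.45\,\mh$ and $\mh\ge1\tev$, which is roughly the LHC gluino
limit, the right side is at most about $4\times10^6(\xi/r)\gev$. The
baryon asymmetry is diluted by the same factor, so leptogenesis needs
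$\TR/\Delta\gtrsim10^9\gev$~\cite{hk}. For $r\sim1$ the two conditions
conflict by more than two orders of magnitude.

\paragraph{Arbitrary expansion.}
If the expansion rate changes during leptogenesis, $\TR$ is no longer a
useful variable. We compare the source of the asymmetry directly with
$\gamma_P$. Let $N$ be the comoving number of the lightest heavy
neutrinos and sneutrinos, of mass $M_N\gg T_*$. We assume that $N$
vanishes initially and that $T\le\MG$. We use the standard Boltzmann
equations with decays and inverse decays~\cite{dnn},
\begin{equation}
\dot N=a^3\gamma_N\Big(1-\frac{N}{N_{\rm eq}}\Big),\qquad
\dot L_\alpha=-\epsilon_\alpha\dot N-W_\alpha L_\alpha ,
\label{boltz}
\end{equation}
where $L_\alpha$ is the comoving asymmetry in flavor $\alpha$. With
$u=M_N/T$ and $v_u=174\sin\beta\gev$,
\begin{equation}
\gamma_N=\frac{\tilde m_1T^6}{2\pi^3v_u^2M_N}\,u^5K_1(u),\qquad
0\le W_\alpha\le\frac{y}{2}\,\frac{a^3\gamma_N}{N_{\rm eq}},\qquad
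y=\tfrac12u^2K_2(u).
\end{equation}
Here $\tilde m_1$ is the usual washout mass and $K_{1,2}$ are Bessel
functions. In the hierarchical limit
$|\epsilon_\alpha|=(3M_N/8\pi v_u^2)\,
|{\rm Im}[\hat h_\alpha(m_\nu^*\hat h)_\alpha]|$, where $\hat h$ is the
unit vector of Yukawa couplings and $m_\nu$ is the light neutrino mass
matrix~\cite{di,dnn}. By the Cauchy--Schwarz inequality,
\begin{equation}
\sum_\alpha|\epsilon_\alpha|\le\frac{3M_Nm_3}{8\pi v_u^2},
\label{eps}
\end{equation}
where $m_3$ is the largest light neutrino mass.

Put $\sigma_\alpha(t)=\exp(-\int_t^\infty W_\alpha\,dt')\le1$. Since $N$
vanishes at early and late times, (\ref{boltz}) gives
\begin{equation}
L_\alpha(\infty)=-\epsilon_\alpha\int\dot N\sigma_\alpha\,dt
=\epsilon_\alpha\int NW_\alpha\sigma_\alpha\,dt .
\label{Lsol}
\end{equation}
Also $NW_\alpha\le\frac12y\,(a^3\gamma_N-\dot N)$. If the plasma cools
monotonically then $\dot y\le0$, and so
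$-\int y\dot N\,dt=\int N\dot y\,dt\le0$. Hence
\begin{equation}
|L_\alpha(\infty)|\le|\epsilon_\alpha|\int\tfrac12y\,a^3\gamma_N\,dt
\le|\epsilon_\alpha|\,\frac{1.39\,\tilde m_1}{2\pi^3v_u^2M_N}
\int a^3T^6dt ,
\end{equation}
where $1.39$ is the maximum of $\frac14u^7K_1K_2$, reached at
$u\simeq2.7$.

By~(\ref{floor}), the comoving number of $P$ is at least
$0.042\,(\mh^2/F^2)\int a^3T^6dt$. The integral, which contains all the
dependence on the history, cancels in the ratio. So does $M_N$, by
(\ref{eps}). Sphalerons convert a fraction of at most $0.35$ of the
asymmetry into baryons, and we find
\begin{equation}
\frac{Y_B}{Y_P}\le0.067\,\frac{\tilde m_1m_3\Mpl^2}{v_u^4}\,
\frac{\mG^2}{\mh^2}.
\end{equation}
With~(\ref{bbn}) this becomes
\begin{equation}
\boxed{\ Y_B\le1.1\times10^{-11}\,\frac{R}{\sin^4\beta}\,
\frac{\tilde m_1m_3}{(0.05\ev)^2}\ }
\label{YB}
\end{equation}

The observed value is $8.7\times10^{-11}$~\cite{planck}. For
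$m_3=0.05\ev$ and $\sin\beta\simeq1$ it requires
$\tilde m_1\gtrsim0.4\ev/R$. Fast expansion without entropy release,
such as kination~\cite{gs26,cs}, does not reduce the stau abundance.
With conserved $R$--parity, (\ref{cbbn}) therefore still applies, and
$R\le0.31\,\xi/r$ for $\mG\le1\tev$. For $r\gtrsim0.7$ one then needs
$\tilde m_1\gtrsim1\ev$, about twenty times $m_3$. Since $\tilde m_1$ is
the norm of one heavy neutrino's contribution to $m_\nu$, the other
contributions would have to cancel it to about five per cent.

A weaker bound holds even if $T$ is not monotonic, and for any
$W_\alpha\ge0$. Because $\int\dot N\,dt=0$ and $0\le\sigma_\alpha\le1$,
the first integral in~(\ref{Lsol}) is bounded in modulus by
$\int\max(\dot N,0)\,dt\le\int a^3\gamma_N\,dt$. The constant $1.39$ is
then replaced by $\max u^5K_1=13.1$, and the right side of~(\ref{YB})
grows by a factor of $9.4$.

\section{Summary}

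Any MSSM plasma that produces longitudinal gravitinos by scattering also
produces at least $5/8$ as many sgoldstinos, provided these are light
compared with the temperature. We derived this from a Ward identity and
from bounds on the statistical factors at each scattering angle.

For a long--lived pseudoscalar with a mass near $\mG$, the bound on the
reheating temperature in the stau region falls to about $10^5\gev$,
eq.~(\ref{newstau}). This is to be compared with a few times $10^8\gev$
in~\cite{source} and with eq.~(\ref{old}). Thermal scattering then
cannot supply the dark matter in any expansion history,
eq.~(\ref{frac}), so gravitino dark matter must have another origin,
such as NLSP decay. The baryon asymmetry from thermal leptogenesis is
limited by eq.~(\ref{YB}). For heavy sgoldstinos the bound on $\TR$
tightens by at least $9/4$, eq.~(\ref{heavy}).

The rate inequalities are leading--order results. Since $g_3$ is close
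to one, we expect corrections comparable to the factor of $1.5$ to $3$
found for the gravitino rate~\cite{bgj}. These would not change the
conclusions drawn from~(\ref{frac}) and~(\ref{newstau}). They affect the
absolute value of~(\ref{heavy}) just as they affect~(\ref{old}). The BBN
limit is taken from the literature and has not been recomputed.

We claim no improvement outside cases (L) and (H). In particular we do
not cover a very light pseudoscalar, sgoldstinos with masses near the
gluino mass or above $\TR$, a CP--violating hidden sector, or several
light hidden multiplets. There the earlier bounds stand.

\end{document}
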